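\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\bk{\Bbbk}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cE{\mathcal E}

\title[The invariants of the Cohen--Taylor algebra]
{A direct computation of the invariants of the Cohen--Taylor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented manifold of even dimension. Y.~F\'elix and
D.~Tanr\'e have determined the differential graded algebra of
$\Sigma_n$-invariants in the first term of the Cohen--Taylor spectral
sequence for configurations of $n$ points in $M$, over $\Q$ and over $\F_p$
with $p>n$. We give a short proof of their theorem, product and
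differential included, which uses nothing but the defining relations of
this first term. The main step is a telescoping sum.

The same sum settles the odd dimensional case. We also deduce the
degeneration of the spectral sequence of invariants without using any
previous computation of Betti numbers.
\end{abstract}

\maketitle

Let $M$ be a closed oriented manifold of dimension $N\geq2$ and let
$n\geq 2$. We write $F(M,n)\subset M^n$ for the space of \emph{ordered
configurations} of $n$ distinct points and $C_n(M)=F(M,n)/\Sigma_n$ for the
space of \emph{unordered configurations}. Throughout, $\bk=\Q$, or
$\bk=\F_p$ with $p>n$, and $H$ is the algebra $H^*(M;\bk)$, with unit $e_0$.

The spectral sequence $\cE(M,n,\bk)$ of F.~Cohen and L.~Taylor \cite{CT}
converges to $H^*(F(M,n);\bk)$, and its $\Sigma_n$-invariant part converges
to $H^*(C_n(M);\bk)$. For $a\in H$, let $a^{(i)}\in H^{\otimes n}$ be the
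copy of $a$ in the $i$th factor. The first term $E_1$ is the commutative
graded algebra generated over $H^{\otimes n}$ by classes $e_{ij}$,
$i\neq j$, of degree $N-1$, subject to
\begin{gather}
e_{ji}=(-1)^Ne_{ij},\qquad e_{ij}^2=0,\label{eq:sym}\\
e_{ij}e_{jk}+e_{jk}e_{ki}+e_{ki}e_{ij}=0,\label{eq:arnold}\\
e_{ij}\,a^{(i)}=e_{ij}\,a^{(j)}.\label{eq:slide}
\end{gather}
The group $\Sigma_n$ permutes the indices. If $\{b_k\}$ is a homogeneous
basis of $H$ and $\{b'_k\}$ is the Poincar\'e dual basis, the differential
is the equivariant derivation $d_1$ which vanishes on $H^{\otimes n}$ and
sends $e_{ij}$ to the diagonal class
$\sum_k(-1)^{|b'_k|}\,b_k^{(i)}\,(b'_k)^{(j)}$.
For a complex projective manifold and $\bk=\Q$, the cohomology of
$(E_1,d_1)^{\Sigma_n}$ is the algebra $H^*(C_n(M);\Q)$, by the work of
I.~Kriz \cite{Kr} and B.~Totaro \cite{T}.

Denote by $\land V$ the free commutative graded algebra on $V$ and by $s$ a
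symbol of degree $N-1$. All signs follow the Koszul rule. Set
$$C_n^H=\bigoplus_{r=0}^{[n/2]}\land^{n-2r}H\otimes\land^r(sH)
\ \subset\ \land(H\oplus sH).$$
This subspace is stable under the derivation $d$ of $\land(H\oplus sH)$
given by
\begin{equation}\label{eq:d}
d(H)=0,\qquad d(sa)=\frac12\sum_k(-1)^{|b'_k|}\,(ab_k)\land b'_k .
\end{equation}
For two elements
\begin{align*}
\xi&=x_1\land\dots\land x_{n-2r}\otimes sy_1\land\dots\land sy_r,\\
\eta&=z_1\land\dots\land z_{n-2q}\otimes st_1\land\dots\land st_q
\end{align*}
of $C_n^H$, put $l=n-2r-2q$. Define $\xi\cdot\eta=0$ if $l<0$, and otherwise
\begin{multline}\label{eq:product}
\xi\cdot\eta=\frac1{l!}
\sum_{\substack{\sigma\in\Sigma_{n-2r}\\ \tau\in\Sigma_{n-2q}}}
\varepsilon_{\sigma,\tau}\ \bigwedge_{i=1}^{l}(x_{\sigma(i)}z_{\tau(i)})\\
\otimes\bigwedge_{j=1}^{q}s(x_{\sigma(l+2j-1)}x_{\sigma(l+2j)}t_j)
\land\bigwedge_{i=1}^{r}s(z_{\tau(l+2i-1)}z_{\tau(l+2i)}y_i).
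\end{multline}
Here $\varepsilon_{\sigma,\tau}$ is the Koszul sign of the rearrangement of
the letters, each $s$ remaining in the same factor as its $y_i$ or $t_j$.
Our purpose is to give a simple proof of the main theorem of Y.~F\'elix and
D.~Tanr\'e \cite[Theorem~1]{FTa}.

\begin{theorem}\label{thm:main}
If $N$ is even, then \eqref{eq:d} and \eqref{eq:product} make $C_n^H$ a
differential graded algebra, and there is an isomorphism of differential
graded algebras
$$(C_n^H,d)\cong(E_1,d_1)^{\Sigma_n}.$$
The algebra $C_n^H$ is generated by the cocycles $\land^nH$ and the elements
$e_0^{n-2}\otimes sa$. Its differential is therefore determined by
$$d(e_0^{n-2}\otimes sa)=
\frac12\sum_k(-1)^{|b'_k|}\,e_0^{n-2}\land(ab_k)\land b'_k .$$
\end{theorem}

The earlier computations of $E_1^{\Sigma_n}$ known to us start from a
structure theorem for the whole of $E_1$.
\begin{itemize}
\item[---] F\'elix and Tanr\'e use a basis of forests and study the action
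of $\Sigma_{n-1}$ on trees. They then build the product on symmetric
tensors from several auxiliary operations, and carry each of these over to
$C_n^H$.
\item[---] T.~Church \cite{Ch} starts from Totaro's decomposition of $E_1$
over set partitions. S.~Ashraf, H.~Azam and B.~Berceanu \cite{AAB} split
$E_1$ into induced representations, and Frobenius reciprocity then gives
the invariants as a vector space, as in \cite{P}.
\item[---] E.~Getzler \cite{G} identifies $E_1$ with a Chevalley--Eilenberg
complex built on the Lie operad, see \cite{Kn2}. Once this is done, the
complex of invariants is read off from a free graded Lie algebra on one
generator.
\end{itemize}
Over $\Q$, the complex $C_n^H$ is also obtained by topological methods in
\cite{FTh}, \cite{Kn1} and \cite{RW}. These methods compute the cohomology
groups of $C_n(M)$ and do not give the product \eqref{eq:product}.

The proof below needs no basis or decomposition of $E_1$ and quotes no
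result on configuration spaces. We show that symmetrization kills the ideal
$J$ generated by the products $e_{ij}e_{jk}$. Modulo $J$ the relation
\eqref{eq:arnold} disappears, and the coinvariants are obtained by erasing
the indices. The product then comes from the usual projection formula.

The Euclidean case of the vanishing is classical \cite{A}, \cite{C}.
E.~Brieskorn's inductive proof of it (see \cite{Br}, \cite{DPR}) combines a
decomposition over the intersection lattice with an acyclic complex. It is
also well known that trees are combinations of paths, the long graphs of
D.~Sinha \cite{Si}, and formula \eqref{eq:insert} below is the simplest of
the shuffle relations between them. Our observation is that the sum of
these formulas already proves the vanishing, for both parities of $N$.

We also recover the two general applications given in \cite{FTa}.

\begin{theorem}\label{thm:collapse}
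If $N$ is even, $d_1$ is the only possibly non-zero differential of
$\cE(M,n,\bk)^{\Sigma_n}$.
\end{theorem}

The 2003 version of \cite{FTa} deduces this over $\Q$ from the Betti numbers
found in \cite{FTh}, and asks about $\F_p$. The case $p>n$ is stated in the
survey \cite{Ka}. We treat both fields together, by choosing cochains for
one and two points and multiplying them. This idea is close to the
formality arguments of B.~Knudsen \cite{Kn1} and O.~Randal-Williams
\cite[\S2.2]{RW}.

\begin{theorem}\label{thm:odd}
If $N$ is odd, all differentials of $\cE(M,n,\bk)^{\Sigma_n}$ vanish, and the
algebra $H^*(C_n(M);\bk)$ is isomorphic to $\land^nH$ with the product
\eqref{eq:product} for $r=q=0$.
\end{theorem}

The additive part of this statement goes back to \cite{BCT}.

\smallskip
Section~\ref{sec:trees} contains the vanishing result.
Sections~\ref{sec:invariants} and~\ref{sec:dga} complete the proof of
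Theorem~\ref{thm:main}. Theorems~\ref{thm:collapse} and~\ref{thm:odd} are
proved in Sections~\ref{sec:collapse} and~\ref{sec:odd}.

\section{Symmetrization of trees}\label{sec:trees}

Let $S=\sum_{\sigma\in\Sigma_n}\sigma$. For $N$ even, let $J\subset E_1$ be
the ideal generated by the $e_{ij}e_{jk}$ with $i,j,k$ distinct. For $N$
odd, let $J$ be the ideal generated by the $e_{ij}$.

\begin{proposition}\label{prop:vanishing}
$S(J)=0$.
\end{proposition}

For $V\subset\{1,\dots,n\}$, let $S_V$ be the sum of the permutations of
$V$. Summing over cosets shows that $S_V(u)=0$ implies $S_W(u)=0$ for all
$W\supset V$. We view a monomial in the $e_{ij}$ as a graph with one edge
for each factor.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with vertex set $V$, and let $k=|V|$. Suppose that
$k\geq3$ if $N$ is even, and $k\geq2$ if $N$ is odd. Then $S_V(T)=0$.
\end{lemma}

\begin{proof}
We may take $V=\{1,\dots,k\}$. Put $\epsilon=(-1)^{N-1}$. Each ordering
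$i_1,\dots,i_k$ of $V$ defines a \emph{path}
$e_{i_1i_2}e_{i_2i_3}\cdots e_{i_{k-1}i_k}$. The paths form one orbit, so
they all have the same image $\lambda$ under $S_V$.

Let $P=e_{12}e_{23}\cdots e_{k-2,k-1}$, and let $P_i$ be the path obtained by
inserting $k$ just after $i$ in the list $1,\dots,k-1$. By \eqref{eq:sym}
and \eqref{eq:arnold}, for $i\leq k-2$,
$$e_{i,i+1}\,(e_{ik}-e_{i+1,k})=\epsilon\,e_{ik}\,e_{k,i+1}.$$
Since $k-2-i$ factors follow $e_{i,i+1}$ in $P$, this gives
$P(e_{ik}-e_{i+1,k})=\epsilon^{k-1-i}P_i$. Moreover $Pe_{k-1,k}=P_{k-1}$.
By telescoping,
\begin{equation}\label{eq:insert}
P\,e_{jk}=\sum_{i=j}^{k-1}\epsilon^{k-1-i}P_i\qquad(1\leq j\leq k-1).
\end{equation}
Thus a path with one leaf attached is a linear combination of paths. Adding
leaves one at a time, we see that so is every tree. It remains to show that
$\lambda=0$, which we do by induction on $k$.

For the smallest value of $k$, reversing a path changes its sign:
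$e_{32}e_{21}=-e_{12}e_{23}$ for $N$ even, and $e_{21}=-e_{12}$ for $N$ odd.
So $\lambda=0$. For larger $k$, the operator $S_{\{1,\dots,k-1\}}$ kills $P$
by induction, and each of its terms fixes $e_{1k}+\dots+e_{k-1,k}$. Summing
\eqref{eq:insert} over $j$, we get
$$0=S_V\bigl(P\,(e_{1k}+\dots+e_{k-1,k})\bigr)
=\Bigl(\sum_{i=1}^{k-1}i\,\epsilon^{k-1-i}\Bigr)\lambda .$$
The coefficient is $[k/2]$ for $N$ even and $k(k-1)/2$ for $N$ odd. It is
invertible in $\bk$ because $k\leq n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
By \eqref{eq:arnold}, $e_{ij}e_{jk}$ is a multiple of $e_{ik}$. Hence a cycle
is a multiple of a shorter cycle, and finally of some $e_{ij}e_{ji}=0$. So
$J$ is spanned by products of an element of $H^{\otimes n}$ with a forest
having a component $T$ as in Lemma~\ref{lem:tree}.

Let $V$ be the vertex set of $T$ and fix $v\in V$. Using \eqref{eq:slide},
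move to $v$ all the classes of $H$ carried by $V$. The product becomes
$Ta^{(v)}u$, where $u$ involves no index of $V$. If $\sigma$ permutes $V$,
then $\sigma(T)$ is again a tree on $V$, so
$\sigma(T)a^{(\sigma(v))}=\sigma(T)a^{(v)}$. Therefore
$S_V(Ta^{(v)}u)=S_V(T)\,a^{(v)}u=0$.
\end{proof}

\begin{remark}
Some hypothesis on $\bk$ is needed for $J$ to have no invariants. For $N$
even and $n=3$, the element $u=e_{12}(e_{13}+e_{23})$ of $J$ is non-zero
\cite{C} and is fixed by $(12)$, while $(23)u=u-3e_{12}e_{13}$. It is thus
invariant over $\F_3$.
\end{remark}

\section{The vector space $E_1^{\Sigma_n}$, $N$ even}\label{sec:invariants}

Call a product of factors $x^{(i)}$ and $e_{ij}y^{(i)}$ \emph{simple} if each
of the indices $1,\dots,n$ occurs in exactly one factor. We allow $x$ and
$y$ to be $e_0$. To \emph{erase the indices} of a simple product is to
replace $x^{(i)}$ by $x$ and $e_{ij}y^{(i)}$ by $sy$, and to multiply in
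$\land(H\oplus sH)$.

\begin{proposition}\label{prop:coinvariants}
There is a linear map $\pi\colon E_1\to C_n^H$ which vanishes on $J$ and
erases the indices of simple products. It induces an isomorphism from the
coinvariants $(E_1)_{\Sigma_n}$ onto $C_n^H$.
\end{proposition}

\begin{proof}
An element $u$ and its average $S(u)/n!$ have the same class in the
coinvariants. By Proposition~\ref{prop:vanishing}, $E_1$ and $E_1/J$
therefore have the same coinvariants.

The three terms of \eqref{eq:arnold} are generators of $J$. So $E_1/J$ is
the quotient of $H^{\otimes n}\otimes\land(e_{ij})_{i<j}$ by the products of
adjacent edges and by \eqref{eq:slide}. Each of these relations involves a
single monomial in the $e_{ij}$. Hence $E_1/J=\bigoplus_GB_G$, where $G$
runs over the sets of disjoint pairs of indices and
$$B_G=\Bigl(\prod_{\{i,j\}\in G}e_{ij}\Bigr)\cdot
H^{\otimes n}\big/\bigl(a^{(i)}-a^{(j)}:a\in H,\ \{i,j\}\in G\bigr).$$
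Since $(H\otimes H)/(a\otimes1-1\otimes a:a\in H)=H$, the space $B_G$ is the
tensor product of a copy of $H$ for each unpaired index and a copy of
$e_{ij}H\cong sH$ for each pair.

The group $\Sigma_n$ permutes transitively the $B_G$ with $r$ pairs, so the
coinvariants of their sum are those of one $B_G$ under its stabilizer. This
stabilizer permutes the $n-2r$ copies of $H$, permutes the $r$ copies of
$sH$, and exchanges the two indices within each pair. The exchanges act
trivially, by \eqref{eq:sym} and \eqref{eq:slide}. The coinvariants are thus
$\land^{n-2r}H\otimes\land^r(sH)$, and the projection onto them erases the
indices.
\end{proof}

As $n!$ is invertible, $S$ maps the coinvariants isomorphically onto the
invariants. We obtain an isomorphism of graded vector spaces
$$\Phi\colon C_n^H\longrightarrow E_1^{\Sigma_n},\qquad
\Phi(\pi u)=2^{-r}S(u)\quad\text{for $u$ of length $r$ in the $e_{ij}$.}$$

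\section{The differential and the product of $C_n^H$, $N$ even}
\label{sec:dga}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ and $\eta$ be as in the introduction. Write $\xi=\pi u$ and
$\eta=\pi v$, where $u$ and $v$ are simple products obtained by putting
indices on their factors.

\smallskip
\emph{The differential.} The diagonal class has even degree, so
$$d_1(e_{ij}y^{(i)})=\sum_k(-1)^{|b'_k|}\,(yb_k)^{(i)}\,(b'_k)^{(j)}.$$
By the Leibniz rule, $d_1u$ is a combination of simple products of length
$r-1$, and erasing the indices gives $\pi(d_1u)=2\,d\xi$. Hence
$$d_1\Phi(\xi)=2^{-r}S(d_1u)=\tfrac12\Phi(\pi(d_1u))=\Phi(d\xi).$$

\smallskip
\emph{The product.} Since $S(v)$ is invariant, $S(u)S(v)=S(u\,S(v))$, that is,
$$\Phi(\xi)\Phi(\eta)=
\Phi\Bigl(\sum_{\rho\in\Sigma_n}\pi\bigl(u\,\rho(v)\bigr)\Bigr).$$
If a pair of $\rho(v)$ meets a pair of $u$, then $u\,\rho(v)$ lies in $J$ and
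contributes nothing. This always happens when $l<0$. Any other $\rho$
places, for some $\sigma\in\Sigma_{n-2r}$ and $\tau\in\Sigma_{n-2q}$,
\begin{itemize}
\item[---] the $j$th pair of $v$ on $x_{\sigma(l+2j-1)}$ and
$x_{\sigma(l+2j)}$, in this order;
\item[---] $z_{\tau(l+2i-1)}$ and $z_{\tau(l+2i)}$ on the $i$th pair of $u$,
in this order;
\item[---] $z_{\tau(i)}$ on $x_{\sigma(i)}$, for $1\leq i\leq l$.
\end{itemize}
Every $(\sigma,\tau)$ defines such a $\rho$, and each $\rho$ arises $l!$
times, once for each numbering of the couples in the last line. By
\eqref{eq:slide}, the classes lying on the two indices of a pair multiply
together. So $u\,\rho(v)$ is a simple product up to its Koszul sign, and
$\pi(u\,\rho(v))$ is the term of index $(\sigma,\tau)$ in the sum
\eqref{eq:product}. Hence $\Phi(\xi)\Phi(\eta)=\Phi(\xi\cdot\eta)$, and
$\Phi$ is an isomorphism of differential graded algebras.

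\smallskip
\emph{The generators.} Let $w\in\land^r(sH)$ and $m=n-2r$. For $m\geq2$,
formula \eqref{eq:product} gives
$$(e_0^{m}\otimes w)\cdot(e_0^{n-2}\otimes sa)=
\frac{m!\,(n-2)!}{(m-2)!}\ e_0^{m-2}\otimes w\land sa,$$
so the proposed generators produce every $e_0^m\otimes w$. For
$X=x_1\land\dots\land x_k$ with $k\leq m$, it gives
$$(X\land e_0^{n-k})\cdot(e_0^m\otimes w)=
\frac{m!\,(n-k)!}{(m-k)!}\ X\land e_0^{m-k}\otimes w+\cdots,$$
where the omitted terms have fewer than $k$ factors other than $e_0$ in
$\land^mH$. Induction on $k$ completes the proof.
\end{proof}

\section{Degeneration of $\cE(M,n,\bk)^{\Sigma_n}$, $N$ even}
\label{sec:collapse}

Theorem~\ref{thm:collapse} says that $H^*(C_n(M);\bk)$ and
$H(E_1^{\Sigma_n},d_1)$ have the same dimension, so we may use any
construction of the spectral sequence. We use that of Totaro \cite{T}:
\emph{the Leray spectral sequence $L$ of the inclusion
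$j\colon F(M,n)\to M^n$ satisfies $L_2=L_N$, and $L_N$ is isomorphic to
$(E_1,d_1)$ as a differential $\Sigma_n$-algebra.} Here $H^{\otimes n}$ is
the bottom row, and $e_{ij}$, of bidegree $(0,N-1)$, is pulled back from the
case $n=2$.

Let $\cA$ be a fine resolution of the constant sheaf $\bk$ on $M$, for
instance the Alexander--Spanier resolution. The external tensor power
$\cA^{\boxtimes m}$ resolves $\bk$ on $M^m$, by the K\"unneth formula on
stalks, and products of partitions of unity show that it is fine. The Leray
spectral sequence for $m$ points is therefore that of the double complex
$$K_m=\Gamma\bigl(M^m,\ \cA^{\boxtimes m}\otimes
j_*j^*\cA^{\boxtimes m}\bigr),$$
with the filtration $F$ by the degree in the first factor. Denote its total
differential by $D$. The external product of sections, followed by
restriction to $F(M,m+m')\subset F(M,m)\times F(M,m')$, defines filtered
chain maps $\times\colon K_m\otimes K_{m'}\to K_{m+m'}$. They are
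associative, and they are graded commutative up to the permutation of the
two blocks of indices. On $L_2$ they induce the cross product.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Choose, linearly in $x\in H$, a cocycle $\alpha(x)\in F^{|x|}K_1$
representing $x$. For $y\in H^i$, let $\beta(y)\in F^iK_2$ represent
$e_{12}y^{(1)}\in L_N^{i,N-1}$. Then $D\beta(y)$ and
$$\gamma(y)=\sum_k(-1)^{|b'_k|}\,\alpha(yb_k)\times\alpha(b'_k)$$
represent the same element of $L_N^{i+N,0}$. Since $F^{i+N+1}K_2$ is zero in
degree $i+N$, they differ by the coboundary of an element of $F^{i+1}K_2$.
Correcting $\beta(y)$ by this element does not change its class in $L_N$.
Doing so on a basis of $H$, we obtain a linear map $\beta$ with
$D\beta=\gamma$.

Define $\Psi\colon C_n^H\to K_n^{\Sigma_n}$ by
$$\Psi(\xi)=2^{-r}S\bigl(\alpha(x_1)\times\dots\times\alpha(x_{n-2r})
\times\beta(y_1)\times\dots\times\beta(y_r)\bigr).$$
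This is well defined because $S$ absorbs the permutations of blocks. The
Leibniz rule gives $D\Psi=\Psi d$, and for bihomogeneous $\xi$ the cochain
$\Psi(\xi)$ represents $\Phi(\xi)$ in $L_N$. By Theorem~\ref{thm:main}, every
bihomogeneous invariant $d_1$-cocycle is of the form $\Phi(\xi)$ with
$d\xi=0$. It is then represented by the $D$-cocycle $\Psi(\xi)$, so all
later differentials vanish on it.
\end{proof}

\section{Odd dimensional manifolds}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For $N$ odd we have $E_1=H^{\otimes n}\oplus J$, so
Proposition~\ref{prop:vanishing} gives
$E_1^{\Sigma_n}=S(E_1)=(H^{\otimes n})^{\Sigma_n}$. The spectral sequence of
invariants thus lies in its bottom row. Its differentials vanish, and the
edge homomorphism $(H^{\otimes n})^{\Sigma_n}\to H^*(C_n(M);\bk)$ is an
isomorphism of algebras. Finally, $S$ identifies $\land^nH$ with
$(H^{\otimes n})^{\Sigma_n}$, and the identity $S(u)S(v)=S(u\,S(v))$ is
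formula \eqref{eq:product} for $r=q=0$.
\end{proof}

\end{document}
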